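\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sC}{\mathsf C}
\newcommand{\sG}{\mathsf G}
\newcommand{\bG}{\overline{\mathsf G}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\loc}{\mathrm{loc}}

\title[Hochschild cohomology of double affine Hecke algebras]
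{Hochschild cohomology and deformations of double affine Hecke
algebras of type $C^\vee C_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Hochschild cohomology of the double affine Hecke
algebra $H$ of type $C^\vee C_n$ at numerical values of its
parameters. We assume only that $q$ is not a root of unity and that
four finite Hecke algebras of type $B_n$ are semisimple. We show that
$H$ is then Calabi--Yau of dimension $2n$, that its cohomology has
the Betti numbers of the Hilbert scheme of $n$ points on an affine
cubic surface, and that varying the parameters gives the universal
deformation of $H$. For $n=1$ this proves a conjecture of Oblomkov,
with genericity replaced by the condition $t_i^2\ne-1$. The proof
glues the Hochschild homology of $H$ from that of affine Hecke
algebras.
\end{abstract}

\maketitle

\section*{Introduction}

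Koornwinder polynomials in $n$ variables are governed by the double
affine Hecke algebra (DAHA) $H=H^{(n)}$ of type $C^\vee C_n$, defined
by Sahi \cite{Sa}. It depends on $q$ and on five Hecke parameters
$t,k_0,k_n,u_0,u_n$. In the Askey--Wilson case $n=1$ the parameter
$t$ is absent, and the other four are also denoted by
$t_1,\dots,t_4$. It is natural to ask whether $H$ can be deformed in
any other direction.

For $n=1$, Oblomkov \cite{Ob} showed that it cannot in two
situations. In the first, $q=e^\hbar$ with $\hbar$ formal and the
$t_i$ are generic; here $H$ is Morita equivalent to a quantization of
a smooth affine cubic surface. In the second, $q$ is not a root of
unity and all $t_i$ equal $1$; here $H$ is the crossed product of a
quantum torus with a finite group. He conjectured
\cite[\S4.3]{Ob} that for generic numerical $q$ and $t_i$ one has
$HH^2(H)=\CC^5$ and $HH^1(H)=HH^{>2}(H)=0$.

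The result on crossed products has since been extended. Etingof and
Oblomkov \cite{EO} found their cohomology for all $n$, and
Grantcharov \cite{Gr} recently proved that the DAHA is their
universal deformation. The analogues of rank one for
$\tilde E_6,\tilde E_7,\tilde E_8$ were treated in \cite{EOR}. These
results concern the formal neighborhood of the point where all Hecke
parameters equal $1$. Since the Hochschild complex is infinite
dimensional, they do not determine the cohomology at other points,
and we know of no earlier proof of the conjecture.

We treat all $n$ and an explicit Zariski open set of Hecke
parameters. Call them \emph{regular} if
\begin{equation}\label{reg}
\prod_{i=1}^n(1+t^2+\dots+t^{2i-2})\prod_{|j|<n}(1+\kappa^2t^{2j})\ne0
\quad\text{for }\kappa=k_0,k_n,u_0,u_n.
\end{equation}
By \cite{Ar}, this says that the Hecke algebras of type $B_n$ with
parameters $(t,\kappa)$ are semisimple. For $n=1$ it says that
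$t_i^2\ne-1$ for all $i$.

\begin{main}
Suppose that $q$ is not a root of unity.
\begin{enumerate}
\item For all Hecke parameters and all $i$, the space $HH_i(H)$ is
finite dimensional.
\item For regular Hecke parameters, $H$ is Calabi--Yau of dimension
$2n$, and $\dim HH^i(H)$ is the coefficient of $z^nv^i$ in
$$\prod_{m\ge1}\frac1{(1-z^mv^{2m-2})(1-z^mv^{2m})^5}.$$
\item For regular Hecke parameters, the family of all DAHA of type
$C^\vee C_n$, completed at the given point, is the universal
deformation of $H$.
\end{enumerate}
\end{main}

The product in (2) is G\"ottsche's series \cite{Go} for a surface with
Betti numbers $1,0,5$, such as the smooth affine cubics of \cite{Ob}.
In particular the odd cohomology vanishes, and $\dim HH^2(H)$ is $5$
for $n=1$ and $6$ for $n>1$. For $n=1$ we also show that both (2) and
(3) fail at every point which is not regular.

Section 1 contains the definition of $H$ and of its subalgebras
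$H_I$, indexed by the faces of the fundamental alcove. These are
affine Hecke algebras.

In Section 2 we prove that the Hochschild complex of $H$ is glued
from those of the $H_I$. We filter it by the distance through which
an element of the affine Weyl group moves a point of the alcove. This
function was used by He and Nie \cite{HN} to study conjugacy classes.
Li, Nadler and Yun \cite{LNY} used it to show that the colimit of the
cocenters of finite Hecke categories embeds in the cocenter of the
affine Hecke category, and their theorem is the model for ours. In
our setting the other layers of the filtration vanish, because a
nontrivial $q$-shift has no fixed points.

In Section 3 we study $HH_*(H_I)$. Solleveld \cite{So} computed the
Hochschild homology of affine Hecke algebras with parameters which
are not roots of unity, and degree zero is treated in \cite{CH}. We
need all regular parameters, and also the maps induced by the
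inclusions $H_K\subset H_I$. So we argue directly, adapting the
calculus of induction and restriction of Bernstein, Deligne and
Kazhdan \cite{BDK}.

In Section 4 we combine these results and pass from homology to
cohomology. In rank one, the Calabi--Yau property was recently proved
by Lekili \cite{Le} for the multiplicative preprojective algebra of
type $\tilde D_4$, of which $H$ is a corner. Section 5 shows that the
parameters give independent classes in $HH^2(H)$, which yields
universality.

\section{Double affine Hecke algebras and their parabolic subalgebras}

Let $V=\mathbb R^n$, with coordinates $x_i$ and the standard inner
product. Let $\Phi$ be the affine root system formed by the functions
$\pm x_i+r/2$ and $\pm x_i\pm x_j+r$, where $i\ne j$, $r\in\ZZ$. Its
simple roots, indexed by $S=\{0,\dots,n\}$, are
$$\alpha_0=\tfrac12-x_1,\qquad \alpha_i=x_i-x_{i+1}\quad(0<i<n),
\qquad \alpha_n=x_n.$$
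The Weyl group $W=\langle s_0,\dots,s_n\rangle$ consists of signed
permutations composed with integer translations. We write $\ell$ for
the length and $\le$ for the Bruhat order.

Fix $q^{1/2},t,k_0,k_n,u_0,u_n\in\CC^*$ and put
$\bar\kappa=\kappa-\kappa^{-1}$. Let
$A=\CC[X_1^{\pm1},\dots,X_n^{\pm1}]$, with field of fractions $F$.
For $\beta=\sum\lambda_ix_i+r/2$ put
$X^\beta=q^{r/2}\prod X_i^{\lambda_i}$. Then $W$ acts on $A$ by
$w(X^\beta)=X^{w\beta}$. For $\beta\in\Phi$ put
\begin{align*}
b_\beta&=\frac{\bar t}{1-X^\beta},& c_\beta&=t-b_\beta
&&\text{if }\beta\in W\alpha_i,\ 0<i<n,\\
b_\beta&=\frac{\bar k_i+\bar u_iX^\beta}{1-X^{2\beta}},&
c_\beta&=k_i-b_\beta &&\text{if }\beta\in W\alpha_i,\ i=0,n.
\end{align*}

\begin{defi}
The algebra $H$ is the subalgebra of $H_\loc=F\rtimes W$ generated by
$A$ and the elements $T_i=c_{\alpha_i}s_i+b_{\alpha_i}$, $i\in S$.
\end{defi}

This is Sahi's algebra in Noumi's realization; see \cite{Sa} or
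\cite[\S2]{Gr} for this and for the following facts. The $T_i$
satisfy the braid relations and $T_i^2=\bar\kappa_iT_i+1$, where
$\kappa_0=k_0$, $\kappa_n=k_n$, and $\kappa_i=t$ otherwise. The
elements $T_w$, $w\in W$, form a left and a right basis of $H$ over
$A$, and of $H_\loc$ over $F$. Moreover
$$T_wf\in w(f)T_w+\sum_{w'<w}AT_{w'},\qquad f\in A.$$
All this remains true when the parameters are indeterminates, so the
algebras $H$ form a flat family. For $n=1$ the generators used in
\cite{Ob} are $V_i=T_i$, $V_0^\vee=q^{-1/2}T_0^{-1}X_1$ and
$V_1^\vee=X_1^{-1}T_1^{-1}$.

\emph{Throughout the paper $q$ is not a root of unity.} Hence an
element of $W$ of infinite order has no fixed points on $\Spec A$,
since some power of it is a nonzero translation.

We write $C(B,M)$ for the Hochschild chain complex of an algebra $B$
with coefficients in a bimodule $M$, and put $C(B)=C(B,B)$,
$B^e=B\otimes B^{op}$.

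\subsection{Parabolic subalgebras}\label{parab}
Let $\Delta=\{\alpha_i\ge0,\ i\in S\}$ be the closed alcove. For
$I\subsetneq S$ let $\Delta_I$ be its face on which the $\alpha_i$,
$i\in I$, vanish. Let $W_I$ and $\Phi_I$ be the corresponding finite
group and root system. For $Y\subset W$ put
$H[Y]=\bigoplus_{w\in Y}AT_w$. If $Y$ is a lower set for the Bruhat
order, this is also $\bigoplus_{w\in Y}T_wA$. The subalgebra
$H_I=H[W_I]$ is finite over its central subalgebra $A^{W_I}$. If a
lower set $Y$ is stable under $W_I$ on one side, then $H[Y]$ is an
$H_I$-module on that side.

We write $w:K\to K'$, and call $w\in W$ an \emph{arrow}, if $w$ maps
$\{\alpha_j\}_{j\in K}$ onto $\{\alpha_j\}_{j\in K'}$. Conjugation by
$w$ in $H_\loc$ is then an isomorphism $H_K\to H_{K'}$.

Let $d$ be the shortest element of $W_{K'}dW_K$. By
\cite[\S2.1]{GP}, there are $K_d\subset K$ and $K'_d\subset K'$ with
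$d:K_d\to K'_d$ and $W_{K'}\cap dW_Kd^{-1}=W_{K'_d}$. Each element of
the double coset is uniquely $gdh$ with $g\in W_{K'}$, $h\in W_K$ and
$h$ shortest in $W_{K_d}h$, and the lengths add. So the subquotient
bimodule of $H$ with basis $T_w$, $w\in W_{K'}dW_K$, is identified by
$y\otimes y'\mapsto yT_dy'$ with
\begin{equation}\label{dcoset}
H_{K'}\otimes_{H_{K'_d}}H_K,
\end{equation}
where $H_{K'_d}$ acts on $H_K$ through $d^{-1}$. In particular it is
free on either side.

\begin{lem}\label{triang}
For $g,h\in W$ we have
$T_hT_g\in T_{hg}+\sum_{\ell(z)>\ell(hg)}\CC T_z$.
\end{lem}

\begin{proof}
This well-known fact follows by induction on $\ell(g)$. Let
$g=s_ig'>g'$. Then $T_hT_g=T_{hs_i}T_{g'}$ if $hs_i>h$, and otherwise
there is the extra term $\bar\kappa_iT_hT_{g'}$. In the latter case
the root $\beta=hs_i\alpha_i$ is positive and so is
$(hg)^{-1}\beta=g'^{-1}\alpha_i$. Hence $hg'=s_\beta hg$ is longer
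than $hg$.
\end{proof}

\subsection{The Coxeter resolution}\label{cox}
The following construction is standard for affine Hecke algebras; cf.\
\cite{Ka,OS}. There is an isomorphism of right $H$-modules
\begin{equation}\label{untwist}
H\otimes_{H_K}H\simeq\CC[W/W_K]\otimes H,\qquad
T_w\otimes y\mapsto wW_K\otimes T_wy.
\end{equation}
One defines it using the shortest representatives $w$, and the
formula then holds for all $w$. So it is compatible with enlarging
$K$. The same holds with $H_I,W_I$ in place of $H,W$.

Place $H\otimes_{H_I}H$ in degree $n-|I|$ and use the incidence signs
of the simplex $\Delta$ to make
$\bigoplus_{I\subsetneq S}H\otimes_{H_I}H$ a complex of bimodules. By
\eqref{untwist} it is $\Ch(V)\otimes H$, where $\Ch$ denotes cellular
chains for the cells $w\Delta_I$. Hence it is a resolution of $H$.

We also need its barycentric subdivision. Let $E(K,J)$,
$K\subset J\subsetneq S$, be a system of complexes, covariant in $K$
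and contravariant in $J$. Let $\Sd E$ be the total complex of
$$\bigoplus_{J_0\subsetneq\dots\subsetneq J_r}E(J_0,J_r),$$
with the displayed summand in degree $r$ and with the alternating sum
of the maps omitting one $J_i$ as the extra differential. Let
$\Sd_IE$ be the part with $J_r\subset I$. By \eqref{untwist},
$\Sd(H\otimes_{H_K}H)$ is again a resolution of $H$. Likewise
$\Sd_I(H_I\otimes_{H_K}H_I)$ is a resolution of $H_I$, because the
poset of cosets $wW_K\subset W_I$ has a greatest element. Replacing
each $H_K$ by its bar resolution, we obtain
\begin{equation}\label{sd}
\Sd C(H_K,H)\simeq C(H),\qquad \Sd_IC(H_K,H_I)\simeq C(H_I).
\end{equation}
These quasi-isomorphisms are the inclusions on the terms with $r=0$,
and zero on the other terms.

\subsection{Blocks}\label{blocks}
Let $\sC_a$ be the affine Hecke algebra generated by the last $a$ of
the $X_i$ and the last $a$ of the $T_i$. Let $\sC'_a$ be generated by
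$X_1,\dots,X_a$ and $T_0,\dots,T_{a-1}$. In the variables
$q^{1/2}X_{a+1-i}^{-1}$ it becomes $\sC_a$ with $(k_n,u_n)$ replaced
by $(k_0,u_0)$, so every statement on $\sC_a$ applies to it. Let
$\sG_m$ be the affine Hecke algebra of $GL_m$, generated by
$X_1^{\pm1},\dots,X_m^{\pm1}$ and $T_1,\dots,T_{m-1}$. If
$S\setminus I=\{i_0<\dots<i_r\}$, then
\begin{equation}\label{factor}
H_I=\sC'_{a'}\otimes\sG_{m_1}\otimes\dots\otimes\sG_{m_r}\otimes\sC_a,
\end{equation}
where $a'=i_0$, $m_j=i_j-i_{j-1}$ and $a=n-i_r$. We grade $\sG_m$ by
\emph{weight}, giving $X_i$ weight $1$ and $T_i$ weight $0$. The
quotient $\bG_m=\sG_m/(X_1\cdots X_m-1)$ is graded by $\ZZ/m$. Both
algebras have the involutive automorphism
$\sigma:X_i\mapsto X_{m+1-i}^{-1}$, $T_i\mapsto T_{m-i}$.

\begin{lem}\label{smooth}
For regular parameters, $\sC_a$ and $\bG_m$ have projective bimodule
resolutions of length $a$ and $m-1$. The algebras $H_I$ and $H$ have
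finite resolutions by finitely generated projective bimodules.
\end{lem}

\begin{proof}
By the Iwahori--Matsumoto presentation \cite{Lu}, $\sC_a$ is the
Hecke algebra of the Coxeter group $\tilde C_a$ with parameters
$k_n,t,u_n$. Also $\sG_m$ and $\bG_m$ are crossed products of the
Hecke algebra of $\tilde A_{m-1}$ with $\ZZ$ and $\ZZ/m$. The Hecke
algebras of these two Coxeter groups have resolutions as in
\S\ref{cox}, with $A$ replaced by $\CC$, of length $a$ and $m-1$.
Their terms are finitely generated and projective, because the finite
parabolic subalgebras are semisimple by \eqref{reg}. A crossed
product with $\ZZ/m$ preserves the length of such a resolution, and
one with $\ZZ$ adds $1$ to it. Now use \eqref{factor} for $H_I$, and
then \S\ref{cox} for $H$.
\end{proof}

\section{Gluing the Hochschild complex of $H$}

The goal of this section is the following theorem, in which the Hecke
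parameters are arbitrary.

\begin{thm}\label{glue}
$HH_*(H)$ is the homology of the total complex of
$$C(H_\emptyset)\to\bigoplus_{|I|=1}C(H_I)\to\dots\to
\bigoplus_{|I|=n}C(H_I).$$
Here $C(H_I)$ is placed in degree $n-|I|$, and the maps are the
inclusions with the incidence signs of $\Delta$.
\end{thm}

\subsection{The filtration by displacement}
For $w\in W$ consider the convex function $f_w(x)=|wx-x|^2$, and put
$m_J(w)=\min_{\Delta_J}f_w$. If $s$ is a reflection with $sw<w$, its
wall separates $\Delta$ from $w\Delta$. So for $x\in\Delta$ we have
$f_{sw}(x)\le f_w(x)$, with equality only if $s$ fixes $x$ or $wx$.
Writing $I(x)=\{i:\alpha_i(x)=0\}$, we get
\begin{equation}\label{mono}
w'\le w\ \Longrightarrow\ f_{w'}(x)\le f_w(x),
\text{ strictly unless }w'\in W_{I(x)}wW_{I(x)}.
\end{equation}
Thus $M_J^L=H[\{w:m_J(w)\le L\}]$ is an $H_J$-bimodule, which grows as
$J$ shrinks. The complexes $\mathcal B^L=\Sd C(H_K,M_J^L)$, $L\ge0$,
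exhaust $\Sd C(H_K,H)$. For each $L$ only finitely many $(J,w)$ have
$m_J(w)\le L$, so the jumps of this filtration form a discrete set.
By \eqref{sd} it suffices to identify $\mathcal B^0$ and to prove that
$\mathcal B^L/\mathcal B^{<L}$ is acyclic for $L>0$.

Fix $L\ge0$ and let $G_J=M_J^L/M_J^{<L}$. For $x\in\Delta_J$ let
$G_{J,x}\subset G_J$ be the image of $H[\{w:f_w(x)\le L\}]$. It is a
subbimodule, with basis those $T_w$ for which $f_w(x)=m_J(w)=L$. Put
$$\Loc(x)=\Sd_{I(x)}C(H_K,G_{J,x}).$$

\begin{lem}\label{local}
If $L>0$, then $\Loc(x)$ is acyclic for every $x\in\Delta$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{glue}]
If $m_J(w)=L$, the points of $\Delta_J$ where $f_w=L$ form a nonempty
convex polytope, since they are the points where $wx-x$ takes its
unique shortest value. Triangulate $\Delta$ so that all these
polytopes are subcomplexes. For a simplex $\tau$ let $x_\tau$ be its
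barycenter. The simplicial boundary makes
$\bigoplus_{\tau\subset\Delta_J}G_{J,x_\tau}$ a complex of
$H_J$-bimodules, functorial in $J$. It resolves $G_J$, because the
coefficients of each $T_w$ form the chain complex of the
corresponding polytope. Hence $\mathcal B^L/\mathcal B^{<L}$ is
quasi-isomorphic to the total complex of
$\bigoplus_\tau\Loc(x_\tau)$. For $L>0$ this is acyclic by the lemma.

For $L=0$ the polytopes are faces of $\Delta$, so we may take the
faces as our simplices. Here $G_{J,x}=H_{I(x)}$, and the second
quasi-isomorphism \eqref{sd} identifies $\mathcal B^0$ with the
complex in the theorem.
\end{proof}

\subsection{Proof of Lemma \ref{local}}
Put $I=I(x)$. The group $W$ acts on vectors through linear parts.

\emph{Step 1: one double coset.} By \eqref{mono}, the $H_I$-bimodule
$$H[\{w:f_w(x)\le L\}]/H[\{w:f_w(x)<L\}]$$
is a direct sum over double cosets of $W_I$, and so are its quotients
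$G_{J,x}$. Fix one double coset, with shortest element $d$, and write
$G_{J,x}$ for the corresponding summand. Let $d:I_2\to I_1$ be as in
\eqref{dcoset}. Put $B=H_{I_1}$, identified with $H_{I_2}$ by $d$.
Then $G_{J,x}$ is a quotient of $H_I\otimes_BH_I$.

The vectors $\xi=x-dx$ and $\eta=x-d^{-1}x$ have length $\sqrt L$.
They are antidominant for $\Phi_I$, as $d$ is shortest, and their
stabilizers in $W_I$ are $W_{I_1}$ and $W_{I_2}$. The gradient of
$f_w$ at $x$ is $2(x-wx)+2(x-w^{-1}x)$. For $w=gdh$ with
$g,h\in W_I$ this equals $2(g\xi+h^{-1}\eta)$. Let $\Gamma_J$ be the
tangent cone of $\Delta_J$ at $x$; it is a face of the closed
dominant chamber of $\Phi_I$. By convexity, $m_J(gdh)<L$ if and only
if $(g,h)$ belongs to
$$\cN_J=\{(g,h)\in W_I^2:
\langle g\xi+h^{-1}\eta,v\rangle<0\text{ for some }v\in\Gamma_J\}.$$
For dominant $v$, the numbers $\langle g\xi,v\rangle$ and
$\langle h^{-1}\eta,v\rangle$ weakly increase with $g$ and $h$. So
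$\cN_J$ is a lower set. It is also a union of sets of the form
$W_JgW_{I_1}\times W_{I_2}hW_J$.

\emph{Step 2: exchanging $H_K$ and $B$.} Put
$$\Omega_J=(H_I\otimes H_I)\Big/\sum_{(g,h)\in\cN_J}AT_g\otimes AT_h.$$
For $K\subset J$, it has commuting bimodule structures over $H_K$
(the outer one) and over $B$ (the inner one). It has a filtration by
tensor products of two bimodules of the form \eqref{dcoset}, so it is
free over $H_K^e$ and free over $B^e$. Its inner coinvariants are
$G_{J,x}$. After exchanging the two factors, its outer coinvariants
are the $B$-bimodule
$$Q(K,J)=(H_I\otimes_{H_K}H_I)/Q^-(K,J).$$
Here $Q^-(K,J)$ has the right $A$-basis $T_h\otimes T_g$, where
$(g,h)\in\cN_J$ and $h$ is shortest in $hW_K$. So the double complex
$C(H_K,C(B,\Omega_J))$ maps quasi-isomorphically to both
$C(H_K,G_{J,x})$ and $C(B,Q(K,J))$, naturally in $K$ and $J$. We must
therefore show that $C(B,\Sd_IQ)$ is acyclic.

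\emph{Step 3: the homology of $\Sd_IQ$.} Let
$H^-=H[\{z\in W_I:z\xi+\eta\ne0\}]$. The indexing set is given by
$\langle z\xi,-\eta\rangle<L$, so it is a lower set, and $H^-$ is an
$(H_{I_2},H_{I_1})$-subbimodule of $H_I$. Multiplication maps
$Q^-(K,J)$ into $H^-$. Indeed, $T_hT_g$ involves only $T_{h'g'}$ with
$g'\le g$ and $h'\le h$, and $(g',h')\in\cN_J$ implies
$h'g'\xi+\eta\ne0$.

We claim that $\Sd_IQ^-\to H^-$ is a quasi-isomorphism. Under
\eqref{untwist}, the component of $Q^-(K,J)$ at the coset $hW_K$ is
the sum of the $T_hT_gA$ with $(g,h)\in\cN_J$. Filter $H_I$ by the
subspaces $\bigoplus_{\ell(z)\ge p}T_zA$. By Lemma \ref{triang}, the
associated graded space of this component is the sum of those $T_zA$
for which $h\Gamma_J$ meets
$$O_z=\{v:\langle z\xi+\eta,v\rangle<0\}.$$
So the associated graded complex of $\Sd_IQ^-$ is the sum over $z$ of
$T_zA$ tensored with the chain complex of the poset of cones
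$h\Gamma_J$ meeting $O_z$. If $z\xi+\eta=0$, this poset is empty.
Otherwise $O_z$ is an open half-space. Send each of its points to the
smallest cone containing it. The preimage of the set of cones
containing a given one is the intersection of $O_z$ with an open
star, which is nonempty and convex. By McCord's theorem \cite{Mc} the
poset is weakly equivalent to $O_z$, hence contractible. This proves
the claim.

Since $\Sd_I(H_I\otimes_{H_K}H_I)$ resolves $H_I$, it follows that
$\Sd_IQ$ resolves the $B$-bimodule $\Theta=H_I/H^-$.

\emph{Step 4: vanishing.} As an $A$-bimodule, $\Theta$ has a finite
filtration whose quotients are supported on the graphs of the
elements $w=dz$ with $z\xi=-\eta$. Such an element satisfies
$wx=x-\xi$ and $w\xi=-d\eta=\xi$. The same equations hold for every
element of $W_{I_1}w$. As $\xi\ne0$, all these elements have infinite
order, so they have no fixed points on $\Spec A$. Therefore, for
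$Z=A^{W_{I_1}}$, the support of the finitely generated
$Z\otimes Z$-module $\Theta$ misses the diagonal. Some element of
$Z\otimes Z$ then acts by $0$ on $\Theta$ and by $1$ on $B$. It is
central in $B^e$, so $\Tor_*^{B^e}(B,\Theta)=0$. \qed

\section{Hochschild homology of affine Hecke algebras}

We use two general facts. First, let $M$ be a $(B,B')$-bimodule which
is free of finite rank over $B$. The homomorphism
$B'\to\mathrm{Mat}(B)$ followed by the trace gives a chain map
$C(B')\to C(B)$; see \cite[\S1.2]{Lo}. The map on homology depends
only on the isomorphism class of $M$. It is multiplicative in tensor
products, additive in exact sequences, and bijective for a Morita
equivalence.

Second, let $Z$ be central in $B$ and let $Z'$ be an \'etale
$Z$-algebra, or a filtered colimit of such. Then for
$B'=B\otimes_ZZ'$ we have (cf.\ \cite{WG})
\begin{equation}\label{etale}
HH_*(B')=HH_*(B)\otimes_ZZ'.
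\end{equation}
Indeed, by flatness the right side is
$\Tor_*^{B'^e}(B'\otimes_BB',B')$. In the \'etale case
$B'\otimes_BB'$ is the sum of $B'$ and a bimodule supported off the
diagonal of $\Spec(Z'\otimes Z')$.

For $K\subset I$ let $\iota_K^I:HH_*(H_K)\to HH_*(H_I)$ be induced by
the inclusion, and let $r_K^I:HH_*(H_I)\to HH_*(H_K)$ be given by the
bimodule $H_I$. An arrow $w$ induces an isomorphism $w_*$. Define the
\emph{primitive part}
$$P(H_I)=\bigcap_{K\subsetneq I}\ker r^I_K,$$
and in the same way $P(\sC_a)$, $P(\sG_m)$, $P(\bG_m)$. By the
K\"unneth formula, $P(H_I)$ is the tensor product of the primitive
parts of the factors \eqref{factor}. A superscript $0$ will denote
the part of weight zero. We prove two propositions.

\begin{prop}\label{pbw}
The subspaces $\cF^k=\bigcap_{|K|<k}\ker r_K^I$ of $HH_*(H_I)$ are
preserved by the maps $\iota$, and these maps induce an isomorphism
$$\Big(\bigoplus_{K\subset I,\ |K|=k}P(H_K)\Big)\Big/
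\langle y-w_*y\rangle\ \xrightarrow{\ \sim\ }\ \cF^k/\cF^{k+1},$$
where $w\in W_I$ runs over the arrows between $k$-element subsets of
$I$.
\end{prop}

\begin{prop}\label{prim}
The spaces $P(\sC_a)$ and $P(\sG_m)^0$ are finite dimensional in each
degree. If the parameters are regular, then:
\begin{enumerate}
\item $P(\sC_a)$ lies in degree $0$, and its dimension is the number
of pairs of partitions of total size $a$;
\item $P(\sG_m)$ lies in degrees $0$ and $1$. The space $P(\sG_m)^0$
has dimension one in each of these degrees, and $\sigma$ acts there
by $+1$ and $-1$ respectively.
\end{enumerate}
\end{prop}

The arguments of \S\ref{mackey} use only that $H_I$ is generated, in
$F\rtimes W_I$, by the $T_i$ and the ring $A$ of functions on a torus.
So they apply, with the same notation, to $\sC_a$ and $\bG_m$. They
also apply over the ring $R$ of functions on the variety of regular
Hecke parameters, all tensor products being taken over $R$.

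\subsection{Proof of Proposition \ref{pbw}}\label{mackey}
Write $c_\beta$ as a fraction with denominator $1-X^\beta$ or
$1-X^{2\beta}$, as in its definition, and let $\delta_\beta$ be the
product of the numerator and the denominator. This is a polynomial in
$X^\beta$ whose two extreme coefficients are units. The element
$\delta_K=\prod_{\beta\in\Phi_I\setminus\Phi_K}\delta_\beta$ is
central in $H_K$. If $w\in W_I$ is shortest in $W_Kw$, then
\begin{equation}\label{inter}
w\in A[\delta_K^{-1}]^\times\, T_w+\sum_{w'<w}A[\delta_K^{-1}]T_{w'},
\qquad w^{-1}\in H_IA[\delta_K^{-1}].
\end{equation}
Indeed, let $w=w's_i>w'$. Then $\beta=w'\alpha_i$ is not in $\Phi_K$,
and $w=c_\beta^{-1}(w'T_i-b_\beta w')$. Induction gives the first
formula, and the second is proved symmetrically.

\begin{lem}\label{inv}
If $w\in W_I$ is an arrow $K\to K'$ between subsets of $I$, then
$w_*r_K^I=r_{K'}^I$.
\end{lem}

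\begin{proof}
Apply \eqref{inter} to $(w,K')$ and to $(w^{-1},K)$. It shows that
left multiplication by $w$ is a bijection
$A[\delta_K^{-1}]H_I\to A[\delta_{K'}^{-1}]H_I$. This is an
isomorphism of bimodules, so the two maps agree after inverting
$\delta_{K'}$ in $HH_*(H_{K'})$. Choose a cocharacter of the torus
which is orthogonal to $\Phi_{K'}$ and to no other root of $\Phi_I$.
It defines a $\ZZ$-grading of $H_{K'}$, with the $T_j$ in degree
zero, and hence of $HH_*(H_{K'})$. The top component of $\delta_{K'}$
is a central unit. So multiplication by $\delta_{K'}$ is injective on
$HH_*(H_{K'})$.
\end{proof}

Filtering $H_I$ by the bimodules \eqref{dcoset} gives the Mackey
formula
\begin{equation}\label{mac}
r^I_{K'}\iota^I_K=\sum_{d\in W_{K'}\backslash W_I/W_K}
\iota^{K'}_{K'_d}\,d_*\,r^K_{K_d}.
\end{equation}
Since $|K_d|\le|K'|$, the maps $\iota$ preserve $\cF^k$. The maps
$r^I_K$ with $|K|=k$ embed $\cF^k/\cF^{k+1}$ in $\bigoplus_KP(H_K)$.
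By Lemma \ref{inv} the image consists of invariants of the finite
groupoid of arrows in $W_I$. For $y\in P(H_K)$ and $|K'|=|K|$,
formula \eqref{mac} reads
\begin{equation}\label{norm}
r^I_{K'}\iota^I_Ky=\sum_{w\in W_I,\ w:K\to K'}w_*y.
\end{equation}
So the composite of $\iota$ with this embedding is the norm map from
coinvariants to invariants. In characteristic zero the norm map is
bijective, and the proposition follows. \qed

\smallskip
Let $\nu_K$ be the number of arrows in $W_I$ from $K$ to subsets of
$I$. Put
\begin{equation}\label{proj}
\Pi_k=\sum_{|K|=k}\nu_K^{-1}\iota^I_Kr^I_K,\qquad
E=(1-\Pi_{|I|-1})\cdots(1-\Pi_0).
\end{equation}
By \eqref{norm} and Lemma \ref{inv}, $1-\Pi_k$ maps $\cF^k$ to
$\cF^{k+1}$. So $E$ projects $HH_*(H_I)$ onto
$\cF^{|I|}=P(H_I)$. Using the $T_w$ as bases in the definition of
$r^I_K$, we regard $E$ as an $A^{W_I}$-linear endomorphism of the
complex $C(H_I)$.

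\subsection{The support of the primitive part}
Let $B$ be $\sC_a$ or $\bG_m$, with torus $\Spec A$ of dimension
$\rho=|I|$, and put $Z=A^{W_I}$. In both cases $Z$ is a polynomial
ring in $\rho$ variables, $A$ is free over $Z$, and the stabilizer of
a point of the torus is generated by reflections.

\begin{lem}\label{finite}
Over either ground ring, $\CC$ or $R$, each $P_i(B)$ is a finitely
generated module.
\end{lem}

\begin{proof}
The argument is that of Lusztig's first reduction theorem \cite{Lu}.
Let $\zeta$ be a closed point of $\Spec A$, and suppose that the roots
$\beta$ with $\delta_\beta(\zeta)=0$ span a space of dimension less
than $\rho$. Replacing $\zeta$ by a conjugate, we may assume that
they lie in $\Phi_K$ for some $K\ne I$. Then $\delta_K(\zeta)\ne0$,
and the stabilizer of $\zeta$ lies in $W_K$.

Let a prime denote base change to the henselization of $Z$ at the
image of $\zeta$. The ring $A'$ is a product of local rings indexed
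by $W_I\zeta$. Let $e\in A'$ be the idempotent of $W_K\zeta$; it is
central in $H'_K$, and $e\delta_K$ is invertible in $eA'$. Let $w$
run over the shortest representatives of $W_K\backslash W_I$. By
\eqref{inter}, $ew$ and $w^{-1}e$ lie in $B'$, and the $ew$ form a
basis of $eB'$ over $eH'_K$. We have $\sum_ww^{-1}ew=1$, and $ewe=0$
for $w\ne1$. Hence $B'eB'=B'$ and $eB'e=eH'_K$. So $eB'$ is a Morita
equivalence, and $r_K^I$ is injective on $HH_*(B')$. By
\eqref{etale}, the image of $\zeta$ is not in the support of $P(B)$.

Thus the support lies in the union of the images of the sets
$\{\delta_{\beta_1}=\dots=\delta_{\beta_\rho}=0\}$ with
$\beta_1,\dots,\beta_\rho$ linearly independent. These sets are
finite over the ground ring, since the extreme coefficients of
$\delta_\beta$ are units. Finally, $HH_i(B)$ is finitely generated
over $Z$, because $B$ is finite over $Z$ and $B^e$ is noetherian.
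\end{proof}

\subsection{Proof of Proposition \ref{prim}}
Let $\mathcal P$ be the direct limit of
$C(B)\xrightarrow{E}C(B)\xrightarrow{E}\cdots$, with $E$ as in
\eqref{proj}. It is a complex of $Z$-modules with homology $P(B)$,
and its formation commutes with specializing the parameters.

First fix regular parameters in $\CC$. By Lemmas \ref{smooth} and
\ref{finite}, $P(B)$ is finite dimensional. If it is nonzero, let $i$
be the largest degree with $P_i(B)\ne0$. Choose a maximal ideal
$\mathfrak m\subset Z$ in the support of $P_i(B)$, and let
$\mathcal K$ be the Koszul complex on $\rho$ generators of
$\mathfrak m$. Then
$\mathcal K\otimes_ZC(B)\simeq C(B,B/\mathfrak mB)$ has no homology
above degree $\rho$, by Lemma \ref{smooth}. The same holds for the
limit $\mathcal K\otimes_Z\mathcal P$. But its homology in degree
$i+\rho$ is the subspace of $P_i(B)$ killed by $\mathfrak m$, which
is nonzero. So $P(B)$ lies in degree $0$.

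Now work over $R$. The terms of $\mathcal P$ are flat over $R$. So for
each closed point, $\Tor_1^R(P_0(B),\CC)$ is a quotient of
$H_1(\mathcal P\otimes_R\CC)=0$. By Lemma \ref{finite}, $P_0(B)$ is
therefore locally free of finite rank. Its fibers are the primitive
parts of the specializations. As $\Spec R$ is connected, their
dimensions may be computed at the point where all Hecke parameters
equal $1$. For $\bG_m$ the same applies to the part of weight zero
and to the eigenspaces of $\sigma$ in it.

At that point $B$ is the group algebra of $\Lambda\rtimes W_I$, where
$\Lambda$ is a lattice, and $HH_0(B)$ has a basis of conjugacy
classes. The map $r^I_K$ sends a class to a combination, with
positive coefficients, of the classes of $\Lambda\rtimes W_K$
contained in it. So $P_0(B)$ is spanned by the classes whose image in
$W_I$ meets no proper parabolic subgroup. For $\sC_a$ this image is a
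product of negative cycles. The class is then determined by the
lengths of the cycles, each labelled by the parity of the sum of the
lattice coordinates along it. This proves (1). For $\bG_m$ the image
is an $m$-cycle, and there is one class of each weight in $\ZZ/m$. So
$P(\bG_m)^0=\CC$, with trivial action of $\sigma$.

Finally, for any parameters, adjoin to $\sG_m$ a central element $y$
with $y^m=X_1\cdots X_m$. This is an \'etale extension with Galois
group $\mu_m$, and the generators $X_i/y$ identify it with
$\bG_m\otimes\CC[y^{\pm1}]$. The same holds for all parabolic
subalgebras. By \eqref{etale} and the K\"unneth formula,
$$P(\sG_m)=\big(P(\bG_m)\otimes HH_*(\CC[y^{\pm1}])\big)^{\mu_m},
\qquad P(\sG_m)^0=P(\bG_m)^0\otimes\langle1,\,d\log y\rangle.$$
Since $\sigma(y)=y^{-1}$, this proves (2). Together with Lemma
\ref{finite} it also proves the finiteness assertion. \qed

\section{Hochschild homology and cohomology of $H$}

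In this section we prove parts (1) and (2) of the Main Theorem.

\subsection{Calculation of $HH_*(H)$}

\begin{thm}\label{hom}
Each $HH_i(H)$ is finite dimensional. For regular parameters its
dimension is the coefficient of $z^nv^i$ in
$\prod_{m\ge1}(1-z^m)^{-5}(1-z^mv^2)^{-1}$.
\end{thm}

\begin{proof}
Theorem \ref{glue} gives a spectral sequence converging to $HH_*(H)$,
with $E^1_{p,i}=\bigoplus_{|I|=n-p}HH_i(H_I)$. Filter the complex
$E^1$ by $\cF^k$. By Proposition \ref{pbw}, the associated graded
complex is a direct sum over the classes of subsets $K\subsetneq S$
connected by arrows.

Fix $K$, let $N_K$ be the group of arrows $K\to K$, and let $V^K$ be
the affine span of $\Delta_K$. We claim that the summand of $K$ is
$\Ch(V^K)\otimes_{N_K}P(H_K)$. Send an element $y\in P(H_{K'})$ in
the term indexed by $I\supset K'$ to $w\Delta_I\otimes w_*y$, where
$w:K'\to K$ is any arrow. This is a well-defined chain map.
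Conversely, if a cell $w\Delta_I$ lies in $V^K$, then $w^{-1}\Phi_K$
is a parabolic subsystem of $\Phi_I$. So $w$ can be changed within
$wW_I$ to an arrow $K'\to K$ with $K'\subset I$, uniquely up to
arrows in $W_I$. This defines the inverse map. Since $V^K$ is
contractible and the stabilizers of cells are finite, the homology of
the summand is the group homology $H_*(N_K,P(H_K))$.

Decompose $H_K$ as in \eqref{factor}. The roots $\alpha_0$ and
$\alpha_n$ are not conjugate to other simple roots. So an arrow fixes
the first $a'$ and the last $a$ coordinates. It maps each remaining
block of coordinates to a block of the same size, by an integer shift
possibly composed with
$(x_1,\dots,x_m)\mapsto(-x_m,\dots,-x_1)$, and all such maps are
arrows. Thus the classes correspond to triples $(a',a,\lambda)$, where
$\lambda$ is a partition of $n-a'-a$. If $\lambda$ has $l_m$ parts
equal to $m$, then $N_K=\prod_m D^{l_m}\rtimes S_{l_m}$ with
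$D=\ZZ\rtimes\ZZ_2$. Hence
$$H_*(N_K,P(H_K))=P(\sC'_{a'})\otimes P(\sC_a)\otimes
\bigotimes_m\mathrm{Sym}^{l_m}H_*(D,P(\sG_m)),$$
with symmetric powers taken in the graded sense.

A generator of $\ZZ\subset D$ acts on the part of weight $j$ by
$q^j$, and $\ZZ_2$ acts by $\sigma$. As $q$ is not a root of unity,
$$H_*(D,P(\sG_m))=\big(H_*(\ZZ,\CC)\otimes P(\sG_m)^0\big)^{\ZZ_2}.$$
Proposition \ref{prim} now gives finite dimensionality in each
degree. For regular parameters the last space has one class in total
degree $0$ and one in total degree $2$, because $\ZZ_2$ acts on
$H_1(\ZZ,\CC)$ by $-1$. All classes then have even total degree, so
the spectral sequences of both filtrations have no further
differentials. The factors $P(\sC'_{a'})$ and $P(\sC_a)$ together
contribute $\prod(1-z^m)^{-4}$ to the generating series, and the
symmetric powers contribute $\prod(1-z^m)^{-1}(1-z^mv^2)^{-1}$.
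\end{proof}

\subsection{Duality}
An algebra $B$ is \emph{Calabi--Yau of dimension $d$} if it has a
finite resolution by finitely generated projective bimodules, and
$H^j(B,B\otimes B)$ is zero for $j\ne d$ and is the bimodule $B$ for
$j=d$. Then $HH^i(B)\simeq HH_{d-i}(B)$ by Van den Bergh's theorem
\cite{VdB}. So part (2) of the Main Theorem follows from Theorem
\ref{hom} and the next statement.

\begin{prop}\label{CY}
For regular parameters, $H$ is Calabi--Yau of dimension $2n$.
\end{prop}

Let $\vol=d\log X_1\wedge\dots\wedge d\log X_n\in HH_n(A)$. For every
$A$-bimodule $M$, the cap product with $\vol$ identifies $H^n(A,M)$
with $M/[A,M]$. In particular
$H^n(A,H_I\otimes H_I)=H_I\otimes_AH_I$, with the factors exchanged.

\begin{lem}\label{dual}
Let $B=H_I$. Then $H^j(B,B\otimes B)=0$ for $j\ne n$, and restriction
to $A$ identifies $H^n(B,B\otimes B)$ with
$$U=\bigcap_{i\in I}\ker\big(B\otimes_AB\to
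B\otimes_{H_{\{i\}}}B\big).$$
\end{lem}

\begin{proof}
Let $w_I$ be the longest element of $W_I$, and let $\phi:B\to A$ be
the coefficient of $T_{w_I}$ in the right $A$-basis. The matrix
$\phi(T_gT_h)$ is scalar. Its entries vanish if
$\ell(g)+\ell(h)<\ell(w_I)$, and equal $\delta_{gh,w_I}$ in case of
equality, so it is invertible. Also $\phi(fy)=w_I(f)\phi(y)$ for
$f\in A$. Hence $y\mapsto\phi(y\,\cdot)$ is an isomorphism of right
$B$-modules $B\simeq\Hom_A(B,A)$.

So the bimodule $B\otimes B$ is coinduced from the $(B,A)$-bimodule
$B\otimes A$. By Shapiro's lemma, restriction followed by
$1\otimes\phi$ is an isomorphism
$H^*(B,B\otimes B)\to H^*(A,B\otimes A)$. The target is $B$, placed in
degree $n$. This proves the vanishing. It also shows that restriction
is injective, and that its image $U'$ is a direct summand of the
right $B$-module $B\otimes_AB$, free of rank one.

For $i\in I$, the composite
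$H^n(B,B\otimes B)\to B\otimes_{H_{\{i\}}}B$ is restriction to
$H_{\{i\}}$ followed by the cap product with
$\iota(\vol)\in HH_n(H_{\{i\}})$. By \eqref{mac} we have
$r\iota(\vol)=\vol+s_i(\vol)=0$, so $\iota(\vol)$ is primitive. But
$P(H_{\{i\}})$ lies in degrees at most $n-1$, by \eqref{factor} and
Proposition \ref{prim}. So $\iota(\vol)=0$ and $U'\subset U$. By
\eqref{untwist}, $U=\big(\sum_{w\in W_I}(-1)^{\ell(w)}w\big)\otimes B$
is also free of rank one. Thus $U/U'$ is a torsion-free $A$-module of
rank zero, and $U'=U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{CY}]
The required resolution exists by Lemma \ref{smooth}. The Coxeter
resolution gives a spectral sequence converging to
$H^*(H,H\otimes H)$, with
$E_1^{p,j}=\bigoplus_{|I|=n-p}H^j(H_I,H\otimes H)$. By Lemma
\ref{dual} and flat base change, only the row $j=n$ is nonzero. Inside
$H\otimes_AH=\CC[W]\otimes H$, its term indexed by $I$ is the direct
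sum of the subspaces
$$\Big(\sum_{w\in gW_I}(-1)^{\ell(w)}w\Big)\otimes H,
\qquad gW_I\in W/W_I,$$
and the differentials are signed inclusions. Matching $gW_I$ with the
cell $g\Delta_I$, we recognize the complex of compactly supported
cellular cochains of $V$ with coefficients in $H$. Its cohomology
lies in degree $p=n$. There it is the quotient of $H\otimes_AH$ by
the sum of the kernels of the maps to $H\otimes_{H_{\{i\}}}H$,
$i\in S$. The $H_{\{i\}}$ generate $H$, so this quotient is the
bimodule $H\otimes_HH=H$.
\end{proof}

\section{DAHA as a universal deformation}

Let $\hat{\mathcal O}$ be the completed local ring of the space of
parameters $(q^{1/2},t,k_0,k_n,u_0,u_n)$ at the given point, with $t$
omitted if $n=1$. Part (3) of the Main Theorem means the following.

\begin{thm}\label{univ}
Let the Hecke parameters be regular. Every flat deformation of $H$
over a local Artinian $\CC$-algebra $\mathcal R$ with residue field
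$\CC$ is isomorphic, as a deformation, to the pullback of the family
of DAHA along a unique local homomorphism
$\hat{\mathcal O}\to\mathcal R$.
\end{thm}

\subsection{First order deformations}

\begin{lem}\label{KS}
For regular parameters, the Kodaira--Spencer map from the tangent
space of the parameter space to $HH^2(H)$ is injective.
\end{lem}

\begin{proof}
A dot will denote the derivative along a fixed tangent vector. Let
$H_\eps\subset F[\eps]\rtimes W$, $\eps^2=0$, be the corresponding
deformation; here $W$ acts using the deformed value of $q$. Suppose
that $\psi:H[\eps]\to H_\eps$ is an isomorphism which is the identity
modulo $\eps$. As $H_\loc$ is the Ore localization of $H$ at
$A\setminus\{0\}$, the map $\psi$ extends to $H_\loc[\eps]$.

\emph{The parameter $q$.} We have $H^1(A,Fw)=0$ for $w\ne1$. So
$\psi=\mathrm{Ad}(1+\eps y)\circ\psi'$, where $y\in H_\loc$ and
$\psi'(f)=f+\eps\theta(f)$ for a derivation $\theta$ of $F$. Applying
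$\psi'$ to the relation $wf=w(f)w$, we find that
$\psi'(w)=(1+\eps\gamma_w)w$ with $\gamma_w\in F$, and that
$\dot w(f)=\theta(w(f))-w(\theta(f))$. Put $g_j=\theta(X_j)/X_j$. For
the translation $w$ with $w(X_j)=q^{\mu_j}X_j$, the last equation
becomes
$$\mu_j\dot q/q=g_j-w(g_j).$$
Expand $g_j$ in $\CC((X_1))\cdots((X_n))$. The constant term gives
$\dot q=0$, and the other terms show that $g_j$ is constant. Now
$\theta$ commutes with the inversion of $X_j$, so $\theta=0$.

Thus $H_\eps\subset H_\loc[\eps]$ and $\psi=1+\eps\partial$, where
$\partial(fw)=[y,fw]+f\gamma_ww$. Since $\psi(H)\subset H_\eps$,
\begin{equation}\label{cond}
[y,A]\subset H,\qquad \dot T_i-\partial(T_i)\in H\quad(i\in S).
\end{equation}

\emph{The inner part.} Write $y=\sum y_wT_w$ with $y_w\in F$.
Subtracting an element of $H$ does not affect \eqref{cond}, so we may
assume that no nonzero $y_w$ lies in $A$. Suppose $y\notin F$, and
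let $w\ne1$ be a longest element with $y_w\ne0$. By \eqref{cond},
$y_w(w(f)-f)\in A$ for all $f\in A$. So $w$ fixes pointwise a polar
divisor of $y_w$. Then $w$ has finite order and its linear part is a
reflection, so $w=s_\beta$ for a positive root $\beta$.

The gradients of the $\alpha_i$ span $\mathbb R^n$, and a positive
combination of them is zero. So for some $i$ the gradients of $\beta$
and $\alpha_i$ have negative inner product. Then $w\alpha_i$ is a
positive root other than $\alpha_i$, which gives
$\ell(s_iws_i)=\ell(w)+2$. Hence the coefficient of $T_{ws_i}$ in
$[y,T_i]$ is $y_w\notin A$. But $[y,T_i]\in H+F+FT_i$ by
\eqref{cond}, a contradiction. So $y\in F$, and after changing the
$\gamma_w$ we may assume that $y=0$.

\emph{The Hecke parameters.} Fix $i$, and write $b,c,\gamma$ for
$b_{\alpha_i},c_{\alpha_i},\gamma_{s_i}$. From $s_i^2=1$ we get
$\gamma+s_i(\gamma)=0$. By \eqref{cond},
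$(\dot c-\gamma c)s_i+\dot b\in A+AT_i$. So there is $g\in A$ with
$\dot c/c=\gamma+g$ and $\dot b\in gb+A$. For $N=c\,s_i(c)$ it
follows that
\begin{equation}\label{two}
\dot N/N\in A,\qquad \dot b\in Ab+A.
\end{equation}
Put $z=X^{\alpha_i}+X^{-\alpha_i}$. For $i=0,n$ one computes
$$N=\frac{4+\bar k_i^2+\bar u_i^2+\bar k_i\bar u_iz-z^2}{4-z^2}.$$
Thus $\dot N/N$ is a rational function of $z$ vanishing at infinity,
and by \eqref{two} it is zero. So both $(\bar k_i\pm\bar u_i)^2$ have
zero derivative. If $\bar k_i\pm\bar u_i\ne0$, its derivative is
therefore zero. If $\bar k_i\pm\bar u_i=0$, then $b$ has no pole along
$X^{\alpha_i}=\pm1$. By \eqref{two} neither has $\dot b$, and again
the derivative is zero.

For $0<i<n$ we have $N=(2+\bar t^{\,2}-z)/(2-z)$, and the same
argument shows that $\bar t$ has zero derivative. Finally, for each
Hecke parameter $\kappa$ the derivative of $\bar\kappa$ is
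$(1+\kappa^{-2})\dot\kappa$, and $\kappa^2\ne-1$ by \eqref{reg}. So
the tangent vector is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
By part (2) of the Main Theorem, $HH^1(H)=0$ and $\dim HH^2(H)$ equals
the number of parameters. So the Kodaira--Spencer map is bijective.
We use induction on the length of $\mathcal R$. Let
$\mathcal R\to\mathcal R_0$ be a surjection with one-dimensional
kernel, and identify the reduction of our deformation with the
pullback along $\varphi:\hat{\mathcal O}\to\mathcal R_0$. Since
$\hat{\mathcal O}$ is a power series ring, the lifts of $\varphi$ form
a torsor over the tangent space. The classes of lifts of the reduced
deformation form a torsor over $HH^2(H)$, and pullback intertwines
the two actions. So exactly one lift of $\varphi$ gives our
deformation. As $HH^1(H)=0$, every automorphism of the reduced
deformation is inner and lifts to $\mathcal R$. Hence this lift of
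$\varphi$ does not depend on the chosen identification.
\end{proof}

\subsection{The case of rank one}
We conclude with the consequences for the algebra
$H=H(t_1,t_2,t_3,t_4;q)$ of \cite{Ob}. When $k_1^2\ne-1$, let
$e=(1+k_1V_1)/(1+k_1^2)$ be its symmetrizer.

\begin{cor}
Let $n=1$, and suppose that $q$ is not a root of unity.
\begin{enumerate}
\item If all $t_i^2\ne-1$, then $HH^0(H)=\CC$, $HH^2(H)=\CC^5$, the
other cohomology groups vanish, and the five-parameter family is the
universal deformation of $H$.
\item The same holds for $eHe$ if in addition $k_1^2\ne-q$ and
$k_1\ne-q^{1/2}\lambda_1\lambda_2\lambda_3$ for all
$\lambda_1\in\{k_0,-k_0^{-1}\}$, $\lambda_2\in\{u_0,-u_0^{-1}\}$,
$\lambda_3\in\{u_1,-u_1^{-1}\}$.
\item If some $t_i^2=-1$, then $HH_j(H)\ne0$ for all $j\ge3$, and the
family is not universal.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is the case $n=1$ of the Main Theorem.

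For (2) we show that $HeH=H$. Otherwise $V_1$ acts by $-k_1^{-1}$ on
some simple module. By the relation
$V_1^\vee V_1V_0V_0^\vee=q^{-1/2}$, any two of $V_0,V_0^\vee,V_1^\vee$
then generate the action. They satisfy quadratic equations, so the
module has dimension at most $2$. In dimension $1$ the relation gives
$k_1=-q^{1/2}\lambda_1\lambda_2\lambda_3$. In dimension $2$ none of
the three operators is scalar, so each has determinant $-1$, and
$k_1^2=-q$. Thus $HeH=H$. The Morita isomorphism
$HH^*(H)\simeq HH^*(eHe)$ takes the class of $H_\eps$ to that of
$eH_\eps e$, so the proof of Theorem \ref{univ} applies to $eHe$.

For (3), Theorem \ref{glue} gives
$HH_j(H)=HH_j(H_{\{0\}})\oplus HH_j(H_{\{1\}})$ for $j\ge3$. Each
$H_{\{i\}}$ is the free product of the two-dimensional algebras
generated by $V_i$ and by $V_i^\vee$. So one of them has the dual
numbers as a retract, and these have nonzero Hochschild homology in
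every degree. Finally, $H$ depends on $t_i$ only through $\bar t_i$,
whose derivative vanishes when $t_i^2=-1$. So the Kodaira--Spencer
map is not injective.
\end{proof}

\begin{rema}
The hypothesis on $q$ cannot be dropped from (1): at a root of unity
the center of $H$ is the ring of functions on an affine cubic surface
\cite{Ob,EOR}. For $n>1$ and parameters which are not regular, we have
shown that each $HH_i(H)$ is finite dimensional, but we have not
determined the dimensions.
\end{rema}

\end{document}
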